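\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\hn}{\hat\nabla}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\title{\bf Thermodynamic relation on deformed higher-dimensional
black holes with arbitrary cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Goon--Penco (GP) relation for Reissner--Nordstr\"om black holes
under perturbations that break spherical symmetry, in any dimension $D\ge4$ and
with any cosmological constant $\Lambda$. The perturbation is a multipole of the
charge density on the wall of a cavity, and the relation is tested order by order
in its amplitude. For generic wall radius, it holds through third order for every
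multipole $\ell\ge2$ when $D=4,5$. When $D=6$, this is true if and only if
$\Lambda r_0^2\notin[0,27/8]$, where $r_0$ is the extremal radius. In every
$D\ge7$ it fails for some multipole whenever $|\Lambda|r_0^2$ is small. The
third-order failure is governed by a cubic coupling that we obtain in closed form.
The third-law hypothesis behind the relation is therefore violated in perturbation
theory by Einstein--Maxwell black holes, in a way that depends on the dimension.
\end{abstract}

\section{Introduction}

A black hole carries an entropy proportional to its horizon area and radiates at
a temperature set by its surface gravity \cite{Bekenstein,Hawking}. At fixed
charge its mass is bounded from below. The bound is attained by the extremal
solution, whose temperature vanishes. Close to this limit, a charged black hole
in $D$ dimensions develops a long throat with geometry
$\mathrm{AdS}_2\times S^{D-2}$.

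The throat is present in anti-de Sitter (AdS), flat and de Sitter (dS) spacetimes,
although their asymptotic regions are very different. The three cases can be
treated together by enclosing the black hole in a cavity \cite{York,BBWY}. The
temperature and charge are then specified on the wall, and the quasilocal energy
plays the role of the mass.

Shifts of the extremal mass are central to the weak gravity conjecture
\cite{WGC}, because a negative shift allows an extremal black hole to decay
\cite{KMP}. Cheung, Liu and Remmen connected this shift to the shift of the
entropy \cite{CLR}. Goon and Penco (GP) then derived a general relation between
the two from a version of the third law \cite{GP}. A second derivation assumes
$TS\to0$ for all small values of the perturbation parameter and passes from there
to statements order by order \cite[App.~B]{CJLM}. Ko and Gwak verified the relation
for Reissner--Nordstr\"om (RN) black holes when the cosmological constant is
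rescaled, and found the same form in all dimensions \cite{KG1,KG2}. Rotating black
holes and other horizons were considered in \cite{WYL,ZM}. In these tests, the
perturbation preserves the symmetry of the black hole.

Less symmetric perturbations behave differently. Horowitz, Kolanowski and Santos
showed that they produce anomalous powers of the temperature in the entropy
\cite{HKS1}. They also computed the exponents $\gamma$ with which static modes
scale in the throat, and found that some modes grow towards the horizon when
$D\ge5$ \cite{HKS2}. Their scaling argument suggests a term $T^{1+j\gamma}$ in the
free energy at order $j$. Whether this term is present depends on the
interactions of the mode and on how it is sourced from outside the throat.

In this work, we decide this question through third order and obtain a criterion
for the GP relation under multipolar perturbations. The relation holds at second
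order exactly when $\gamma$ is real. It holds at third order when $\gamma>-1/3$.
For even multipoles with $-1/2\le\gamma\le-1/3$, it fails at third order unless an
explicit cubic coupling vanishes. No third-law assumption is made: we prove it in
one range and disprove it in the other. The failures begin at $D=6$. To our
knowledge, they are the first black hole counterexamples to the order-by-order
relation. The exponents themselves are known \cite{HKS2,DS}. The new ingredients
are the coupling for general $D$ and $\Lambda$, and estimates on the full exterior
that are uniform as $T\to0$.

The paper is organized as follows. Section 2 formulates the GP relation order by
order. Section 3 derives the exponent and the coupling and evaluates them in five
and six dimensions. Section 4 proves the criterion and applies it to all
dimensions. Section 5 summarizes the results and their limits.

\section{Goon--Penco relation}

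For a perturbation with parameter $\epsilon$, the GP relation reads \cite{GP}
\begin{equation}
\frac{\partial M_{ext}(Q,\epsilon)}{\partial\epsilon}
=\lim_{M\to M_{ext}}-T\left(\frac{\partial S}{\partial\epsilon}\right)_{M,Q}.
\label{GP}
\end{equation}
Let $F(T,Q,\epsilon)$ be the free energy, so that $S=-\partial_TF$ and $M=F+TS$.
At $T>0$ the chain rule gives
\begin{equation}
-T\left(\frac{\partial S}{\partial\epsilon}\right)_{M,Q}
=\left(\frac{\partial F}{\partial\epsilon}\right)_{T,Q},\qquad
\left(\frac{\partial M}{\partial\epsilon}\right)_{T,Q}
=\left(\frac{\partial F}{\partial\epsilon}\right)_{T,Q}
+T\left(\frac{\partial S}{\partial\epsilon}\right)_{T,Q}.
\end{equation}
Goon and Penco obtain \eqref{GP} by taking $T\to0$ under the hypothesis
\begin{equation}
\lim_{T\to0}T\left(\frac{\partial S}{\partial\epsilon}\right)_{T,Q}=0 .
\label{third}
\end{equation}

We expand $F=\sum_jF_j\epsilon^j$ at fixed $T$ and $Q$, and likewise $M$ and $S$.
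The right-hand side of \eqref{GP} is then built from the $F_j$, and the left-hand
side from
\begin{equation}
M_j=F_j+TS_j=F_j-T\partial_TF_j .
\end{equation}
We say that \emph{the GP relation holds at order $j$} if $F_j$ and $M_j$ tend to
the same finite limit as $T\to0$. This limit is the $j$th-order shift of the
extremal mass. If $\epsilon$ rescales $\Lambda$, as in \cite{KG2}, then $F$ is
analytic in $(T,\epsilon)$ near the extremal point and the relation holds at every
order.

\section{Five- and six-dimensional RN(A)dS black holes}

We begin with the two dimensions between which the behavior changes. The formulas
are written for general $D$, since they are needed again in Section 4. We set
$G=1$, $n=D-2$ and $k=D-3$, and describe the Maxwell field by its dual closed
$n$-form $H$. The Euclidean action at fixed charge is
\begin{equation}
I=-\frac1{16\pi}\int d^Dx\sqrt g\,\big(R-2\Lambda-2|H|^2\big)
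-\frac1{8\pi}\oint\sqrt h\,K .
\end{equation}
The RN(A)dS solution has $H=q\,\vol$, where $\vol$ is the volume form of the unit
$S^n$, and
\begin{equation}
ds^2=f\,d\tau^2+\frac{dr^2}f+r^2d\Omega_n^2,\qquad
f=1-\frac{2\mu}{r^k}+\frac{2q^2}{nk\,r^{2k}}-\frac{2\Lambda r^2}{n(n+1)} .
\end{equation}
We use units in which the extremal radius is $r_0=1$. The extremality conditions
give
\begin{equation}
\kappa\equiv\tfrac12f_{ext}''(1)=k^2-2\Lambda,\qquad s\equiv2q^2=\kappa+k .
\end{equation}
We assume $\kappa>0$. This covers all extremal black holes with $\Lambda\le0$, and
the cold ones with $\Lambda>0$.

The wall has radius $r_w$, in the static region of the extremal solution. Its
induced metric is a circle of length $1/T$ times a round sphere. The perturbation
modulates its charge density,
\begin{equation}
H|_{\rm wall}=q\,(1+\epsilon Y)\,\vol,\qquad
\hn^2Y=-\lambda Y,\quad\lambda=\ell(\ell+k),\quad\ell\ge2 ,
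\end{equation}
and leaves the total charge unchanged. Here $\hn$ is the derivative on the unit
sphere and $Y$ is a zonal harmonic, positive at the north pole. The free energy is
$F=TI$. We write $\langle\cdot\rangle$ for the integral over the unit sphere and
$J_j=\langle Y^j\rangle$. For odd $\ell$, parity gives $J_3=F_3=0$. For even $\ell$,
$J_3>0$ by the linearization formula for Gegenbauer polynomials
\cite[Eq.~18.18.22]{DLMF}.

In Regge--Wheeler gauge (see \cite{KI} for the general formalism), we take
\begin{equation}
ds^2=fe^{2\epsilon aY}d\tau^2+e^{2\epsilon bY}\frac{dr^2}f
+r^2e^{2\epsilon cY}d\Omega_n^2,\qquad
H=q\,\vol-\frac{\epsilon q}\lambda\,d\big(u\,\iota_{\hn Y}\vol\big),
\label{RW}
\end{equation}
where $a,b,c,u$ depend on $r$. At first order, the traceless angular Einstein
equation gives $b=-a-(n-2)c$. The Maxwell equation and the $(ri)$ and $(rr)$
Einstein equations become
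\begin{gather}
r^n\big(r^{2-n}fu'\big)'=\lambda(u-2kc),\label{e1}\\
a'+kc'+\frac{f'}{2f}(a-b)-\frac{a+kb}r=\frac{s\,u'}{\lambda r^{2k}},\label{e2}\\
\frac{nf'}2\Big(c'+\frac{n-2}rc\Big)=\frac{(\lambda-nf)a+k(\lambda-n)c}{r^2}
-\frac s{r^{2n}}\Big(u-nc+\frac{nrfu'}\lambda\Big),\label{e3}
\end{gather}
where \eqref{e2} was used to simplify \eqref{e3}. The remaining equations follow
from the Bianchi identity. One of them is the angular trace equation,
\begin{equation}
\frac{(r^nfc')'}{r^n}+\frac{(n-2)f'c}r+\frac{2fa-(\lambda-2k)c}{r^2}
+\frac{2s}{r^{2n}}\Big(\frac{u-nc}n+\frac{rfu'}\lambda\Big)=0 .
\label{e4}
\end{equation}

In the throat, the sphere has unit radius and the $(\tau,r)$ plane is hyperbolic,
with scalar curvature $-2\kappa$. Equations \eqref{e1} and \eqref{e4} reduce to
\begin{equation}
\nabla^2u=\lambda(u-2kc),\qquad\nabla^2c=(\lambda+2\kappa)c-\frac{2s}nu .
\label{throat}
\end{equation}
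The eigenmodes are $(c,u)=(1,p)\phi$ with $\nabla^2\phi=m^2\phi$, where
\begin{equation}
sp^2-n\kappa p-nk\lambda=0,\qquad m^2=\lambda(1-t),\qquad t\equiv2k/p .
\label{p}
\end{equation}
The exponent of a mode is defined by $\gamma(\gamma+1)=m^2/\kappa$ and
$\mathrm{Re}\,\gamma\ge-\frac12$. From now on, $p$ denotes the positive root, which
gives the light mode. The negative root $\tilde p$ gives a heavy mode with
$\tilde\gamma>\max(0,\mathrm{Re}\,\gamma)$. Solving \eqref{p} for the background,
we find
\begin{equation}
\kappa=\frac{k(n\lambda-p^2)}{p(p-n)},\qquad
2\Lambda=\frac{nk\,[p(p-k)-\lambda]}{p(p-n)},\qquad
\varrho\equiv-\gamma(\gamma+1)=\frac{\lambda(2k-p)(p-n)}{k(n\lambda-p^2)} .
\label{rho}
\end{equation}
Thus $p$ increases with $\Lambda$ over the interval $n<p<\sqrt{n\lambda}$, and
$p=\ell+k$ at $\Lambda=0$. The exponent is real when $\varrho\le\frac14$, and it
exceeds $-\frac13$ when $\varrho<\frac29$.

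Next, we compute the self-interaction of the light mode. By \eqref{e3}, it
perturbs the two-dimensional metric by
$2Y[(n/\lambda)\nabla_a\nabla_b\phi+w\phi g_{ab}]$, where $w=nt/2-k$. The
diffeomorphism generated by $-(n/\lambda)Y\nabla^a\phi$ removes the first term.
With $y=\phi Y$, the mode is therefore the linearization of
\begin{equation}
\begin{split}
ds^2&=e^{2wy}g_{ab}dx^adx^b+e^{2y}\,\Omega_{ij}
\Big(d\theta^i-\frac n\lambda\hn^iY\,d\phi\Big)
\Big(d\theta^j-\frac n\lambda\hn^jY\,d\phi\Big),\\
H&=q\,\vol-\frac{qp}\lambda\,d\big(\phi\,\iota_{\hn Y}\vol\big).
\end{split}
\label{KK}
\end{equation}
A flow along $\hn Y$ makes this metric block diagonal. Up to a divergence, its
scalar curvature is then the sum, over the two families of leaves, of the
intrinsic curvature and $(\mathrm{tr}K)^2-\mathrm{tr}K^2$. Let $Y_{ij}$ be the
traceless part of $\hn_i\hn_jY$, and let $Z=|\hn Y|^2$. The extrinsic curvatures
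of the two families are
$(n/\lambda)(Y^i{}_j+\phi Z\delta^i_j)\nabla_a\phi$ and
$w\phi\,\delta^a_b\hn_iY$. After integration by parts, the integral of
$\sqrt g(R-2\Lambda-2|H|^2)$ over the sphere becomes the two-dimensional
Lagrangian $\cK(\phi)(\nabla\phi)^2+\cV(\phi)$, with
\begin{align}
\cK&=\Big\langle\frac{2wn^2}\lambda yZ-\frac{n^2}{\lambda^2}e^{ny}Y_{ij}Y^{ij}
-\frac s{\lambda^2}e^{(2-n)y}(n-p+npy)^2Z\Big\rangle+O(\phi^2),\\
\cV&=\Big\langle-2\kappa e^{ny}+e^{n(t-1)y}\Big[nk
+\big(\tfrac12n^2t^2-nk\big)\phi^2Z-2\Lambda e^{2y}
-se^{-2ky}(1+py)^2\Big]\Big\rangle .
\end{align}
The angular integrals follow from integration by parts and Bochner's formula:
\begin{equation}
\begin{gathered}
\langle Z\rangle=\lambda J_2,\qquad
\langle Y_{ij}Y^{ij}\rangle=\frac{k\lambda(\lambda-n)}nJ_2,\\
\langle YZ\rangle=\frac\lambda2J_3,\qquad
\langle YY_{ij}Y^{ij}\rangle=\frac{\lambda[(n-4)\lambda-2nk]}{4n}J_3 .
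\end{gathered}
\end{equation}
We expand $\cK=\sum\cK_j\phi^j$ and $\cV=\sum\cV_j\phi^j$, and eliminate the
background with \eqref{rho}. The quadratic terms are
\begin{equation}
\cK_0=-\frac{J_2}\lambda\big[nk(\lambda-n)+s(p-n)^2\big]<0,\qquad\cV_2=m^2\cK_0,
\label{K0}
\end{equation}
and the cubic terms are
\begin{align}
\frac{\cK_1}{J_3}&=\frac n4\big[n(k+3)t+k^2+3\big]
+\frac{nk^2}\lambda\Big[n-\frac{3k+1}t\Big],\\
\frac{\cV_3}{J_3}&=\frac{n\lambda}4
\big[2k(7k+3)-2k(9k+5)t+n(7k-1)t^2-n^2t^3\big]\nonumber\\
&\quad-2nk^2\Big[\frac{3k+1}t-\frac{11k+7}3+nt\Big].
\end{align}
On shell, $\phi(\nabla\phi)^2$ equals $-\frac12m^2\phi^3$ up to a divergence. This
reduction is familiar from supergravity on $\mathrm{AdS}_5\times S^5$ and
$\mathrm{AdS}_2\times S^2$ \cite{LMRS,Lee}. The cubic Lagrangian is thus
$(\cV_3-\frac12m^2\cK_1)\phi^3=\cG J_3\phi^3$, where
\begin{equation}
\begin{split}
\cG={}&\frac{n\lambda}8\big[3(9k^2+4k-1)-12k(3k+2)t+n(15k+1)t^2-2n^2t^3\big]\\
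&-\frac{nk^2}6\Big[\frac{9(3k+1)}t-2(16k+11)+9nt\Big].
\end{split}
\label{G}
\end{equation}

We now evaluate $\varrho$ and $\cG$. By \eqref{rho}, $\varrho>0$ requires
$n<p<2k$, which is impossible in four dimensions. In five dimensions, it requires
$3<p<4$, and $\lambda\ge8$ gives
\begin{equation}
\varrho=\frac{(4-p)(p-3)}{2(3-p^2/\lambda)}\le\frac18 .
\label{five}
\end{equation}
Hence $\gamma>-\frac13$ for all $\ell$ and $\Lambda$ when $D=4,5$.

Five dimensions also provide an independent check on \eqref{G}. Take
$Y=\sin3\theta/\sin\theta$ and a small black hole in AdS of radius $L$. To leading
order, $J_2=J_3=2\pi^2$, $\kappa=4$, $\cK_0=-9\pi^2$, $m^2=-8/(3L^2)$ and $\cG=28$.
The entropy function \cite{Sen} is $-\cV/(8\kappa)$. It has a second stationary
point, at which
\begin{equation}
\Delta S=-\frac1{8\kappa}\,\frac{4\cV_2^3}{27\cV_3^2}=-\frac{\pi^2r_0^9}{49L^6}.
\end{equation}
With $Q=\sqrt3\pi r_0^2/2$, this is exactly the leading term of Eq.~(3.12) of
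\cite{HKS2}, which was found by solving the nonlinear horizon equations.

In six dimensions, the estimate used in \eqref{five} gives $\varrho\le\frac16$ for
$\ell\ge3$. For $\ell=2$,
\begin{equation}
\varrho-\frac29=\frac{4(p-5)(40-7p)}{9(40-p^2)},\qquad
\cG=2088-2196t+920t^2-160t^3-\frac{540}t .
\end{equation}
Thus $\varrho\ge\frac29$ exactly when $5\le p\le\frac{40}7$, that is, when
\begin{equation}
0\le\Lambda r_0^2\le\frac{27}8 .
\label{six}
\end{equation}
In this range $\frac{21}{20}\le t\le\frac65$, and $\cG$ is decreasing in $t$.
Therefore $\cG\ge\cG(\frac65)=\frac{1278}{25}>0$ throughout \eqref{six}.

\section{Higher-dimensional RN(A)dS black holes: General case}

We now pass from the throat to the full exterior, and compute both sides of the
relation in any dimension.

\paragraph{Regular solutions.}
Equations \eqref{e1}--\eqref{e3} form a first-order system for $(a,c,u,u')$, which
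is regular where $ff'\ne0$. Alternatively, we can solve \eqref{e3} for $a$. Then
\eqref{e1} and \eqref{e4} form a second-order system for $v=(c,u)$, which is
regular where $f(\lambda-nf)\ne0$. Both solution spaces are four-dimensional, so
the systems are equivalent. Outside the horizon, $f'>0$ if $\Lambda<0$, and $f<1$
if $\Lambda\ge0$. Hence solutions continue analytically to the wall. If $v$ is
regular at the horizon, then \eqref{e2} gives $a=b$ there, and \eqref{RW} is
smooth.

Near $r=1$, define $x=r-1+O((r-1)^2)$ by $r^kf_{ext}=\kappa x^2$. A nonextremal
black hole with the same charge has
\begin{equation}
r^kf=\kappa(x^2-\delta^2),\qquad
T=\frac{\kappa\delta}{2\pi\sqrt{f_w}}\big(1+O(\delta)\big),\qquad
f_w\equiv f_{ext}(r_w),
\end{equation}
and $T$ is analytic in $\delta$. Write $\|v\|=|v|+|x\partial_xv|$. Between the
horizon $x=\delta$ and a small fixed $x_1$ inside the wall, the second-order system
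takes the form
\begin{equation}
\partial_x\big[(x^2-\delta^2)\partial_xv\big]-\mathsf Mv=\mathsf R[v],\qquad
|\mathsf R[v]|\le C|x|\,\|v\| .
\label{sys}
\end{equation}
Constants $C$ are independent of $\delta$ and $x_1$. By \eqref{throat}, the
constant matrix $\mathsf M$ has eigenvectors $e=(1,p)$ and $\tilde e=(1,\tilde p)$,
with eigenvalues $\gamma(\gamma+1)$ and $\tilde\gamma(\tilde\gamma+1)$. The bound
on $\mathsf R$ holds because every additional derivative term carries a factor of
$f$, and the other coefficients differ from their throat values by $O(x)$.

The left-hand side of \eqref{sys} consists of two Legendre operators in
$z=x/\delta$. For real $\gamma$, we define
\begin{equation}
\phi=\frac{P_\gamma(z)}{P_\gamma(1/\delta)},\qquad
\tilde\phi=\frac{P_{\tilde\gamma}(z)}{P_{\tilde\gamma}(1/\delta)},\qquad
\omega=|\phi| .
\end{equation}
The function $P_\gamma$ is positive on $[1,\infty)$ and scales as $z^\gamma$, with
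an extra factor $\ln z$ at $\gamma=-\frac12$. Thus $\phi\to x^\gamma$ as
$\delta\to0$. To control $T$-derivatives, we let $\delta$ range over a narrow
complex sector around the positive axis, with $x$ on the segment from $\delta$ to
$x_1$. The Legendre estimates are uniform there.

For $\gamma=-\frac12+i\nu$ with $\nu>0$, we keep $\delta$ real and set
$\phi=\delta^{-1/2}P_\gamma(z)$ and $\omega=x^{-1/2}$ instead. Then $\phi$ is
asymptotic to a nonzero multiple of $x^{-1/2}\cos(\nu\ln x+\vartheta)$, where
$\vartheta=\mathrm{const}-\nu\ln\delta$.

We use two right inverses of the Legendre operators, both regular at the horizon:
\begin{align}
(\mathsf G_\gamma h)(x)&=\frac1\delta\int_\delta^x
\big[P_\gamma(z)Q_\gamma(z')-Q_\gamma(z)P_\gamma(z')\big]h(x')\,dx',\\
(\tilde{\mathsf G}h)(x)&=-\frac{Q_{\tilde\gamma}(z)}\delta
\int_\delta^xP_{\tilde\gamma}(z')h\,dx'
-\frac{P_{\tilde\gamma}(z)}\delta\int_x^{x_1}Q_{\tilde\gamma}(z')h\,dx' .
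\end{align}
The function $Q_\gamma$ is $O(z^{-1-\gamma})$ at infinity and has an integrable
logarithm at $z=1$. Apart from this logarithm, the bracket is
$O(z^\gamma z'^{-1-\gamma})$, with an extra factor $1+\ln|z/z'|$ at
$\gamma=-\frac12$. Fix $0<\sigma<\min(1,\tilde\gamma-\mathrm{Re}\,\gamma)$.
Integrating the powers, we find that $|h|\le|x|\omega$ implies
\begin{equation}
\|\mathsf G_\gamma h\|\le C|x|\omega,\qquad
\|\tilde{\mathsf G}h\|\le C|x|^\sigma\omega .
\end{equation}
Decompose $\mathsf R=\mathsf R_1e+\mathsf R_2\tilde e$. For small $x_1$, the
equation
\begin{equation}
V=\phi\,e+e\,\mathsf G_\gamma\mathsf R_1[V]
+\tilde e\,\tilde{\mathsf G}\mathsf R_2[V]
\end{equation}
is then solved by a contraction in the norm $\sup\|V\|/\omega$, uniformly in
$\delta$. A second solution $\tilde V$ is constructed from $\tilde\phi\,\tilde e$
in the same way, using $\mathsf G_\gamma$, $\mathsf G_{\tilde\gamma}$ and the
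weight $|\tilde\phi|$. They satisfy
\begin{equation}
V=\phi\,e+O(|x|^\sigma\omega),\qquad
\tilde V=\tilde\phi\,\tilde e+O(|x\tilde\phi|).
\label{est}
\end{equation}
Because they are regular solutions of \eqref{sys}, the same bounds hold after
applying any power of $x\partial_x$. Their horizon values are independent, so they
span the regular solutions. Changing $x_1$ only adds a multiple of $\tilde V$
to $V$.

The Neumann series converge uniformly in $\delta$, and each term has a limit as
$\delta\to0$ by dominated convergence. Hence $V$ and $\tilde V$ tend to solutions
on the extremal background that obey \eqref{est}. For nonreal $\gamma$, the limit
is taken at fixed $\vartheta$ modulo $2\pi$. It is then of the form
$V_\vartheta=V_0\cos\vartheta+V_{\pi/2}\sin\vartheta$.

\paragraph{Boundary conditions.}
The wall remains a sphere of radius $r_w$ if it is displaced by $-\epsilon rcY$.
The other two conditions at $r=r_w$ are then
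\begin{equation}
\cB[v]\equiv a-\frac{rf'}{2f}c=0,\qquad u[v]=1 .
\end{equation}
Their solution is
\begin{equation}
v=\frac{V^*}{u[V^*]},\qquad V^*=\cB[\tilde V]\,V-\cB[V]\,\tilde V ,
\end{equation}
so the light mode has amplitude $A=\cB[\tilde V]/u[V^*]$. At $\delta=0$, let the
position $x_w$ of the wall approach the horizon. Since $a=O(\|v\|)$ by \eqref{e3},
the estimates \eqref{est} give
\begin{equation}
\cB[\tilde V]\simeq-x_w^{\tilde\gamma-1},\qquad
u[V^*]\simeq-(p-\tilde p)\,x_w^{\gamma+\tilde\gamma-1},
\label{nonzero}
\end{equation}
where the second formula is for real $\gamma$. Both quantities are analytic in
$r_w$, so their zeros are isolated. We call $r_w$ \emph{admissible} if it avoids
these zeros for the degree $\ell$ and for the degrees $2,4,\dots,2\ell$. This
excludes only a discrete set of radii. At an admissible wall with real $\gamma$,
the amplitude $A$ has a finite, nonzero limit.

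We will use the following consequence of Vitali's theorem. If $h(\delta)$ is
bounded and holomorphic in a sector and converges as $\delta\to0$ along the real
axis, then it converges in every smaller sector, and
\begin{equation}
\delta\,h'(\delta)\to0 .
\label{vitali}
\end{equation}
To see this, apply the theorem to $\zeta\mapsto h(\eta\zeta)$ as $\eta\to0$. In
particular, for real $\gamma$, $u[V^*]$ stays away from zero in a sector. Therefore
$v=A\phi\,e+O(|x|^\sigma\omega)$ there, with $A$ bounded.

\paragraph{Second order.}
The derivative $\partial F/\partial\epsilon$ is proportional to the $Y$-component
of the electric potential on the wall. Hence $F_1=0$ and $F_2=U[v]$, where $U$ is a
linear functional of the Cauchy data at $r_w$, with coefficients analytic in
$\delta$. For real $\gamma$, $F_2$ is therefore bounded, holomorphic and
convergent. By \eqref{vitali}, $T\partial_TF_2\to0$, and the relation holds at
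second order.

For nonreal $\gamma$, the limit of $F_2$ at fixed phase is
$U[V_\vartheta^*]/u[V_\vartheta^*]$, a M\"obius function of $\tan\vartheta$. We
show that it is not constant. The symplectic flux $W$ of two linear solutions
through a surface of constant $r$, per unit $\tau$, is gauge invariant and
independent of $r$. On solutions with $\cB=0$, it is a nonzero multiple of
$U[v_1]u[v_2]-U[v_2]u[v_1]$, because the potential is conjugate to the charge
density. We evaluate it as $x\to0$ using \eqref{est}. There
$W(\tilde V,V_\vartheta)=O(x^{\tilde\gamma+1/2})$, so this flux vanishes. The flux
$W(V_0,V_{\pi/2})$ is the Wronskian of the throat action, a nonzero multiple of
$\kappa\nu\cK_0$. By \eqref{K0},
\begin{equation}
W(V_0^*,V_{\pi/2}^*)=\cB[\tilde V]^2\,W(V_0,V_{\pi/2})\ne0 .
\label{mobius}
\end{equation}
The M\"obius function thus takes every real value. Each phase recurs along a
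sequence $T\to0$, so every real number is a limit point of $F_2$.

\paragraph{Third order.}
The second-order field equations contain only the zonal harmonics of degrees
$0,2,\dots,2\ell$. In each nonzero degree, they are the linear equations with
regular sources. A regular particular solution can be corrected by $V$ and
$\tilde V$ to satisfy the wall conditions whenever $u[V^*]\ne0$. In degree zero,
the correction is a shift of $\delta$, which is possible because $dT/d\delta\ne0$.
Thus the second-order solution exists for small $T$. If one of these degrees has a
nonreal exponent, we omit the zeros of $u[V^*]$, which are isolated in $T$ by
\eqref{mobius} and analyticity.

Its explicit form is not needed, by the usual variational argument (compare
\cite{RS,MPL}). Adjust the configuration \eqref{RW} near the wall so that it
satisfies the boundary conditions exactly. It differs from the solution by
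$O(\epsilon^2)$, so its action is correct up to $O(\epsilon^4)$. Consequently,
\begin{equation}
F_3=-\frac1{16\pi\sqrt{f(r_w)}}\int_\delta^{x_1}\mathcal L_3\,dx+F_3^{\rm out},
\label{F3}
\end{equation}
where $\mathcal L_3$ is the $\epsilon^3$ coefficient of the Lagrangian density of
\eqref{RW}, integrated over the sphere. The term $F_3^{\rm out}$ comes from the
rest of the exterior and the wall. It is cubic in the Cauchy data at $x_1$. For
real $\gamma$, which we now assume, it is bounded, holomorphic and convergent.

In the Lagrangian of \eqref{RW}, a term with one radial derivative of the
perturbation carries a factor $f'$ or $f$, and a term with two carries a factor
$f$. No inverse power of $f$ occurs. After $a$ and $b$ are eliminated,
$\mathcal L_3$ is therefore a cubic form in $(x\partial_x)^jv$ with $j\le3$. Its
coefficients are bounded and differ from their throat values by $O(x)$. By
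\eqref{est},
\begin{equation}
|\mathcal L_3|\le C\omega^3,\qquad
\mathcal L_3=A^3\mathcal L_3^{\rm throat}[\phi\,e]+O(|x|^\sigma\omega^3).
\label{L3}
\end{equation}

If $\gamma>-\frac13$, then $\omega^3\le C|x|^{3\gamma}$ is integrable. Thus $F_3$
is bounded in the sector and converges by dominated convergence. By \eqref{vitali},
$T\partial_TF_3\to0$, and the relation holds at third order.

Now let $-\frac12\le\gamma\le-\frac13$. On the throat, the configurations
\eqref{RW} and \eqref{KK}, with $\phi\to\epsilon\phi$, agree to first order after a
diffeomorphism. The diffeomorphism changes the Lagrangian by a divergence. Through
order $\epsilon^3$, so does the remaining $O(\epsilon^2)$ difference, because the
field equations hold up to $O(\epsilon^2)$. The currents involved are cubic in
$\phi$ and its covariant derivatives. Their flux vanishes at the smooth horizon
and is bounded at $x_1$. Hence
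\begin{equation}
\int_\delta^{x_1}\mathcal L_3\,dx=\cG J_3A^3\int_\delta^{x_1}\phi^3dx
+O\Big(1+\int_\delta^{x_1}x^\sigma\phi^3dx\Big).
\end{equation}
The first integral on the right diverges as $\delta\to0$ and dominates the error.
If $\cG J_3\ne0$, the right-hand side of the GP relation is therefore governed by
\begin{equation}
F_3\simeq-\frac{\cG J_3A^3}{16\pi\sqrt{f_w}}\times
\begin{cases}
\ln(1/\delta),&\gamma=-\frac13,\\[4pt]
\displaystyle\frac{\delta}{P_\gamma(1/\delta)^3}\int_1^\infty P_\gamma(z)^3dz,
&-\frac12\le\gamma<-\frac13 .
\end{cases}
\label{div}
\end{equation}
The last integral is finite and positive. The second line grows as
$T^{1+3\gamma}$, or as $T^{-1/2}|\ln T|^{-3}$ when $\gamma=-\frac12$.

For the left-hand side, we apply \eqref{vitali} to the ratio of $F_3$ to the
function of $\delta$ in \eqref{div}. This ratio is bounded in the sector by
\eqref{L3}. We obtain $T\partial_TF_3/F_3\to1+3\gamma$, and so
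\begin{equation}
\lim_{T\to0}\frac{M_3}{F_3}=-3\gamma .
\label{ratio}
\end{equation}
Both sides diverge, and for $\gamma<-\frac13$ their ratio does not tend to one.
Moreover, $TS_3=-T\partial_TF_3$ cannot tend to zero in either line of
\eqref{div}, since that would imply $F_3=o(|\ln T|)$. We have proved the following.

\begin{theorem}
Let $D\ge4$, $\kappa>0$ and $\ell\ge2$, and let the wall be admissible. Define
$\gamma$ by \eqref{rho} and $\cG$ by \eqref{G}.
\begin{enumerate}
\item[(i)] If $\gamma$ is real, the GP relation holds through second order. If in
addition $\gamma>-\frac13$ or $\ell$ is odd, it holds through third order.
\item[(ii)] If $-\frac12\le\gamma\le-\frac13$, $\ell$ is even and $\cG\ne0$, then
the relation and the hypothesis \eqref{third} fail at third order. The two sides
diverge according to \eqref{div} and \eqref{ratio}.
\item[(iii)] If $\gamma$ is not real, the relation fails at second order. Every
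real number is then a limit point of $F_2$ as $T\to0$.
\end{enumerate}
\end{theorem}

\paragraph{Dependence on the dimension.}
Since $t\cG$ is a quartic polynomial in $t$, the condition $\cG\ne0$ excludes at
most four values of $\Lambda r_0^2$ for each $D$ and $\ell$. At $\Lambda=0$,
\begin{equation}
\begin{gathered}
\varrho=\frac\ell k\Big(1-\frac\ell k\Big),\\
\cG=\frac{n(9\ell^2-k^2)}{24(\ell+k)^2}
\big[(9k^2+4k-1)\ell^2+k(3k^2-10k-5)\ell-2k^2(k-1)\big].
\end{gathered}
\end{equation}
The bracket equals $(k-1)(k+1)^2$ at $\ell=1$ and increases for $\ell\ge1$. Thus
$\cG>0$ whenever $3\ell>k$ and $\ell\ge2$.

For $D=7,8$ and all $D\ge10$, the interval $k/3<\ell<2k/3$ contains an even
integer. For this multipole, $\varrho>\frac29$ and $\cG>0$ at $\Lambda=0$, and both
inequalities persist for small $|\Lambda|$. For $D=9$, the multipoles $\ell=4$ and
$\ell=2$ have $\varrho=\frac29$ at $\Lambda=0$, with
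$d\ln\varrho/dp=-\frac1{18}$ and $\frac{13}{12}$, respectively. The first falls
under (ii) for small $\Lambda\le0$. The second does so for small $\Lambda>0$,
because the zeros of $\cG$ are isolated. Together with \eqref{five} and
\eqref{six}, this gives the following classification for admissible walls.
\begin{center}
\begin{tabular}{lll}
\hline
Dimension & Black hole & GP relation through third order\\
\hline
$D=4,5$ & any $\Lambda$ & holds for all $\ell\ge2$\\
$D=6$ & $\Lambda r_0^2\notin[0,27/8]$ & holds for all $\ell\ge2$\\
$D=6$ & $\Lambda r_0^2\in[0,27/8]$ & fails for $\ell=2$, holds for $\ell\ge3$\\
$D\ge7$ & $|\Lambda|r_0^2$ small or zero & fails for some even $\ell$\\
\hline
\end{tabular}
\end{center}

Case (iii) is the violation of the $\mathrm{AdS}_2$ Breitenlohner--Freedman bound
that underlies the instability of RNdS black holes \cite{KZ,DS}. It does not occur
for $\Lambda\le0$. Indeed, $\lambda\ge p(p-k)$ in that case, and
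\begin{equation}
\begin{split}
k(n\lambda-p^2)(1-4\varrho)={}&p(p-n)(2p-3k)^2\\
&+\big[\lambda-p(p-k)\big]\big[(2p-3k-1)^2+3k-1\big]\ge0 .
\end{split}
\end{equation}
The failures for $\Lambda\le0$ are therefore of type (ii), and arise from modes
that satisfy the bound.

\section{Summary}

We examined the GP relation for RN black holes with an arbitrary cosmological
constant, under a multipolar perturbation on the wall of a cavity. We first
obtained the cubic coupling of the light throat mode in closed form. We then
constructed the static perturbation on the whole exterior, uniformly in the
temperature, and showed that the wall excites this mode for all but a discrete set
of radii. These steps determine the low-temperature behavior of both sides of the
relation without a third-law assumption.

The relation extends to every multipole $\ell\ge2$ through third order in four and
five dimensions. In six dimensions it fails precisely for the quadrupole with
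$0\le\Lambda r_0^2\le27/8$. In every higher dimension, it fails for $\Lambda=0$ and
for small black holes with either sign of $\Lambda$. The independence of dimension
found in \cite{KG2} thus does not survive the breaking of spherical symmetry.

Our results concern the expansion in $\epsilon$ at fixed temperature, followed by
the limit $T\to0$. They do not decide whether \eqref{GP} holds at a fixed nonzero
$\epsilon$, where the throat may be replaced by a different geometry \cite{HKS2}.
We have not treated a boundary at infinity or the Nariai and ultracold limits.
Scaling suggests that any mode with $\gamma<0$ causes a failure at some order
$j\ge1/|\gamma|$, which would include $D=5$, but we have not proved this beyond
third order.

\begin{thebibliography}{99}
\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D \textbf{7} (1973) 2333.
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43} (1975) 199.
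\bibitem{York} J.~W.~York, Phys. Rev. D \textbf{33} (1986) 2092.
\bibitem{BBWY} H.~W.~Braden, J.~D.~Brown, B.~F.~Whiting and J.~W.~York,
Phys. Rev. D \textbf{42} (1990) 3376.
\bibitem{WGC} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa,
JHEP \textbf{06} (2007) 060, hep-th/0601001.
\bibitem{KMP} Y.~Kats, L.~Motl and M.~Padi, JHEP \textbf{12} (2007) 068,
hep-th/0606100.
\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, JHEP \textbf{10} (2018) 004,
arXiv:1801.08546.
\bibitem{GP} G.~Goon and R.~Penco, Phys. Rev. Lett. \textbf{124} (2020) 101103,
arXiv:1909.05254.
\bibitem{CJLM} S.~Cremonini, C.~R.~T.~Jones, J.~T.~Liu and B.~McPeak,
arXiv:1912.11161.
\bibitem{KG1} J.~Ko and B.~Gwak, JHEP \textbf{03} (2024) 072, arXiv:2312.17014.
\bibitem{KG2} J.~Ko and B.~Gwak, Phys. Lett. B \textbf{860} (2025) 139149,
arXiv:2406.10567.
\bibitem{WYL} S.-W.~Wei, K.~Yang and Y.-X.~Liu,
Nucl. Phys. B \textbf{962} (2021) 115279, arXiv:2003.06785.
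\bibitem{ZM} H.-L.~Zhen and Y.-B.~Ma, arXiv:2507.19800.
\bibitem{HKS1} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos,
\emph{Almost all extremal black holes in AdS are singular}, arXiv:2210.02473.
\bibitem{HKS2} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos,
\emph{A deformed IR: a new IR fixed point for four-dimensional holographic
theories}, arXiv:2211.01385.
\bibitem{DS} \'O.~J.~C.~Dias and J.~E.~Santos, arXiv:2005.03673.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapters 14 and 18.
\bibitem{KI} H.~Kodama and A.~Ishibashi,
Prog. Theor. Phys. \textbf{111} (2004) 29, hep-th/0308128.
\bibitem{LMRS} S.~Lee, S.~Minwalla, M.~Rangamani and N.~Seiberg,
Adv. Theor. Math. Phys. \textbf{2} (1998) 697, hep-th/9806074.
\bibitem{Lee} J.~Lee, hep-th/0005081.
\bibitem{Sen} A.~Sen, JHEP \textbf{09} (2005) 038, hep-th/0506177.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, JHEP \textbf{04} (2019) 021,
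arXiv:1901.11535.
\bibitem{MPL} L.~Ma, Y.~Pang and H.~L\"u, JHEP \textbf{06} (2023) 087,
arXiv:2304.08527.
\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko,
Phys. Rev. Lett. \textbf{103} (2009) 161101, arXiv:0809.2822.
\end{thebibliography}

\end{document}
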